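\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\fg{{\mathfrak{g}}}
\def\BC{{\mathbb{C}}}
\def\BN{{\mathbb{N}}}
\def\BZ{{\mathbb{Z}}}
\def\CO{{\mathcal{O}}}
\def\CP{{\mathcal{P}}}
\def\CS{{\mathcal{S}}}
\def\CU{{\mathcal{U}}}
\def\ph{\varphi}
\def\UU{U_q(L\fg)}
\def\UUsh{U_q(L\fg)^{\mu}}
\def\ba{{\mathbf{a}}}
\def\br{{\mathbf{r}}}
\def\bs{\boldsymbol{\varsigma}}
\def\bm{{\boldsymbol{m}}}
\def\bn{{\boldsymbol{n}}}
\def\bx{{\boldsymbol{x}}}
\def\bpsi{{\boldsymbol{\psi}}}
\def\bzero{{\boldsymbol{0}}}
\def\bone{{\boldsymbol{1}}}
\def\nn{{\mathbb{N}^I}}
\def\zz{{\mathbb{Z}^I}}
\def\vac{|\varnothing\rangle}
\def\sh{{\mathrm{sh}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
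\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Borel and shifted category $\CO$ via recurrences]{\Large{\textbf{Borel and shifted category $\CO$ via linear recurrences}}}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} We give a short proof of the theorem of Hernandez and Negu\c{t} that compares simple modules in the Borel and shifted categories $\CO$, in every symmetrizable Kac-Moody type. A degree count and a linear recurrence take the place of contour integrals. \end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

\subsection{The Borel category $\CO$}

Let $\fg$ be a symmetrizable Kac-Moody Lie algebra whose simple roots are indexed by a finite set $I$, and let $q \in \BC^*$ have infinite order. The Borel category $\CO$ of the quantum loop algebra $\UU$ was introduced in \cite{HJ} for finite types and in \cite{NCat} in general. Its simple modules $L(\bpsi)$ are labeled by rational $\ell$-weights, that is, by tuples
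$$
\bpsi = (\psi_i(z))_{i \in I}
$$
of rational functions which are regular and non-zero at $z = \infty$. Let $r_i \in \BZ$ be the order of the pole of $\psi_i(z)$ at $z=0$, and put $\br = (r_i)_{i \in I}$. Negu\c{t} (\cite{NCat, NChar}) found a factorization
$$
L(\bpsi) \cong L^{\br} \otimes L^{\neq 0}(\bpsi)
$$
in which $L^{\br}$ contributes only an ordinary character to the $q$-character of $L(\bpsi)$. The other factor is defined in terms of the shuffle algebra $\CS^- \cong U_q^-(L\fg)$ by
\begin{equation}
\label{eqn:l intro}
L^{\neq 0}(\bpsi) = \CS^-_{<\bzero} \Big/ \Big( \CS^-_{<\bzero} \cap \bar{J}^{\neq 0}(\bpsi) \Big)
\end{equation}
for subspaces $\CS^-_{<\bzero}$ and $\bar{J}^{\neq 0}(\bpsi)$ of $\CS^-$ which are described in Section \ref{sec:borel}.

\medskip

\subsection{The shifted category $\CO^{\sh}$}

The coweight $\mu = \sum_{i \in I} r_i \omega_i^\vee$ determines a shifted quantum loop algebra (\cite{FT}), and $\bpsi$ also labels a simple module
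$$
\UUsh \curvearrowright L^{\sh}(\bpsi)
$$
with highest weight vector $\vac$ (\cite{HShifted, HN}). Our purpose is to give a simpler proof of the following result of Hernandez and Negu\c{t}.

\medskip

\begin{theorem}
\label{thm:main}

(\cite[Theorem 1.1]{HN}) Let $\fg$ be a symmetrizable Kac-Moody Lie algebra and $\bpsi$ a rational $\ell$-weight. There is an isomorphism of vector spaces
$$
L^{\neq 0}(\bpsi) \cong L^{\sh}(\bpsi)
$$
compatible with the gradings by $\bn \in \nn$ and by $\bx \in (\BC^*)^{\bn}$ (see Subsection \ref{sub:gradings}), and
$$
\chi_q(L^{\neq 0}(\bpsi)) = \chi_q(L^{\sh}(\bpsi)).
$$

\end{theorem}

\medskip

\subsection{Large modes}

In view of \eqref{eqn:l intro}, the isomorphism comes from the next statement, which is also contained in the results of \cite{HN}.

\medskip

\begin{theorem}
\label{thm:technical}

The kernel of the map
$$
\pi : \CS^- \rightarrow L^{\sh}(\bpsi), \qquad F \mapsto F \vac
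$$
is $\bar{J}^{\neq 0}(\bpsi)$, and the restriction of $\pi$ to $\CS^-_{<\bzero}$ is surjective.

\end{theorem}

\medskip

The idea of our proof can be seen in one variable. Up to a constant, the scalar by which $e_{i,k} f_{i,l}$ acts on $\vac \in L^{\sh}(\bpsi)$ is the coefficient of $z^{-k-l}$ in
\begin{equation}
\label{eqn:difference}
\Big( \psi_i(z) \text{ expanded at } \infty \Big) - \Big( \psi_i(z) \text{ expanded at } 0 \Big),
\end{equation}
whereas the definition of $\bar{J}^{\neq 0}(\bpsi)$ involves only the first expansion. However:

\medskip

\begin{itemize}[leftmargin=*]

\item the second expansion does not contribute when $k$ is large;

\medskip

\item the coefficients of \eqref{eqn:difference} satisfy a linear recurrence which can be run in both directions, so nothing is lost by taking $k$ large.

\end{itemize}

\medskip

\noindent Lemmas \ref{lem:large} and \ref{lem:recurrent} extend these two observations to any number of variables, and Theorem \ref{thm:technical} follows at once. The proof uses only the definitions of the algebras and spaces involved. Even the finite-dimensionality of the weight spaces is proved along the way.

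\medskip

\subsection{Earlier work}

The proof in \cite{HN} computes both sides. It describes the maximal submodule of a shifted Verma module in Hopf-algebraic terms (\cite[Proposition 3.7]{HN}), and converts this description by a long calculation into a sum of $2^{|\bn|}$ contour integrals (\cite[Lemma 3.10]{HN}). The outcome is matched with the integral description of $\bar{J}^{\neq 0}(\bpsi)$ from \cite{NCat, NChar}, which rests on the analogous \cite[Lemma 3.10]{NCat}. Finally, \cite[Remark 4.5]{NChar} is used to pass from $\CS^-$ to $\CS^-_{<\bzero}$. We use none of these results.

\medskip

The description of simple modules from \cite{HN, NCat} has since been applied in \cite{NW, Nqt}. For unshifted algebras of finite type, \cite[Theorem 2.6 and Proposition 2.8]{Nqt} express the operators $e_{i,k}$ and the Shapovalov form by residues. Shifted versions of those formulas would be another way to reach the integrals of \cite{HN}, but one would still need to evaluate the Borel side. Here we compare the two sides without evaluating either.

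\medskip

Both of our ingredients have precedents. Lemma \ref{lem:large} is a shifted variant of the Drinfeld double computation behind \cite[Proposition 4.5]{NCat}, and it starts from the same formula as the treatment of $\CS^+$ in \cite[Proposition 3.7]{HN}. Lemma \ref{lem:recurrent} is a form of the rationality of Drinfeld currents (\cite{BK, HLMS, GTL}), and its proof is close to the classical inductions that bound the dimensions of weight spaces (\cite{CP, HTG, MY, HShifted}). Discarding small modes by means of such recurrences is also how one shows that a simple module stays simple over the Borel subalgebra, in the finite-dimensional case (see \cite{HJ}) and for antidominant shifts (\cite[Section 4]{HShifted}). Our contribution is the observation that these two ideas suffice for Theorem \ref{thm:main}, whatever the shift.

\bigskip

\section{The Borel category $\CO$}
\label{sec:borel}

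This Section collects the definitions that enter into $L^{\neq 0}(\bpsi)$. The conventions are those of \cite[Section 2]{HN}, and the constructions come from \cite{E, FO, NArbitrary, NCat, NChar}.

\medskip

\subsection{Basic notations}

We let $\BN = \{0,1,2,\dots\}$, write $(d_{ij})_{i,j \in I}$ for the symmetrized Cartan matrix of $\fg$, and set
$$
q_i = q^{d_{ii}/2}, \qquad \zeta_{ij}(x) = \frac {x-q^{-d_{ij}}}{x-1}.
$$
The standard basis of $\zz$ is $\{\bs^i\}_{i \in I}$. We order $\zz$ componentwise, and abbreviate $|\bm| = \sum_i m_i$ and $\br \cdot \bm = \sum_i r_im_i$. For $\bn \in \nn$, let $\CP_{\bn}$ be the ring of Laurent polynomials in $\{z_{ia}\}_{i \in I, 1 \leq a \leq n_i}$ which are color-symmetric, i.e. symmetric in the variables of each color $i$. It is the coordinate ring of
$$
(\BC^*)^{\bn} = \prod_{i \in I} (\BC^*)^{n_i}/S_{n_i}
$$
and is generated by the power sums $\rho_{i,u} = z_{i1}^u + \dots + z_{in_i}^u$, for $i \in I$ and $u \in \BZ$.

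\medskip

\subsection{Shuffle algebras and slopes}

The two halves of $\UU$ are the shuffle algebras $\CS^\pm = \bigoplus_{\bn \in \nn} \CS_{\pm \bn}$. They are generated by $\{e_{i,k}\}_{i \in I, k \in \BZ}$ and $\{f_{i,k}\}_{i \in I, k \in \BZ}$ respectively, and their elements are identified with color-symmetric rational functions by
\begin{equation}
\label{eqn:words}
\begin{split}
e_{i_1,k_1} \dots e_{i_n,k_n} &= \Sym \left[ z_1^{k_1} \dots z_n^{k_n} \prod_{a<b} \zeta_{i_ai_b} \left( \frac {z_a}{z_b} \right) \right] \in \CS_{\bn}, \\
f_{i_1,k_1} \dots f_{i_n,k_n} &= \Sym \left[ z_1^{k_1} \dots z_n^{k_n} \prod_{a<b} \zeta_{i_bi_a} \left( \frac {z_b}{z_a} \right) \right] \in \CS_{-\bn}.
\end{split}
\end{equation}
Here $\bn = \bs^{i_1}+\dots+\bs^{i_n}$, the variable $z_a$ has color $i_a$, and $\Sym$ is the sum over color-preserving permutations. Multiplication of functions makes $\CS_{\pm \bn}$ into $\CP_{\bn}$-modules, since
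\begin{equation}
\label{eqn:power sum}
\rho_{i,u} \cdot ( f_{i_1,k_1} \dots f_{i_n,k_n} ) = \sum_{a \, : \, i_a = i} f_{i_1,k_1} \dots f_{i_a,k_a+u} \dots f_{i_n,k_n}
\end{equation}
and likewise for the $e$'s.

\medskip

For $X \in \CS_{\pm \bn}$ and $\bzero \leq \bm \leq \bn$, let $\nu_{\bm}(X) \in \BZ \cup \{\infty\}$ be the order of vanishing of
$$
X(\xi z_{i1},\dots,\xi z_{im_i}, z_{i,m_i+1},\dots,z_{in_i})_{i \in I}
$$
at $\xi = 0$. For $N \in \BZ$, put
\begin{align*}
\CS_{\geq N|\bn} &= \Big\{ E \in \CS_{\bn} \ \Big| \ \nu_{\bm}(E) \geq N|\bm| \text{ for all } \bzero < \bm \leq \bn \Big\}, \\
\CS_{<\bzero|-\bn} &= \Big\{ F \in \CS_{-\bn} \ \Big| \ \nu_{\bm}(F) > 0 \text{ for all } \bzero < \bm \leq \bn \Big\},
\end{align*}
and $\CS^-_{<\bzero} = \bigoplus_{\bn} \CS_{<\bzero|-\bn}$. The space $\CS_{\geq N|\bn}$ is written $\sigma_{N\bone}(\CS_{\geq \bzero|\bn})$ in \cite{HN}. Since $\zeta_{ij}$ is regular and non-zero at both $0$ and $\infty$, formulas \eqref{eqn:words} give
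\begin{equation}
\label{eqn:large words}
\begin{aligned}
&e_{i_1,k_1} \dots e_{i_n,k_n} \in \CS_{\geq N|\bn} &&\text{if all } k_a \geq N, \\
&f_{i_1,k_1} \dots f_{i_n,k_n} \in \CS_{<\bzero|-\bn} &&\text{if all } k_a \geq 1.
\end{aligned}
\end{equation}

\medskip

\subsection{Hopf algebras}
\label{sub:hopf}

We use the currents
$$
e_i(z) = \sum_{k \in \BZ} \frac {e_{i,k}}{z^k}, \qquad f_i(z) = \sum_{k \in \BZ} \frac {f_{i,k}}{z^k}, \qquad \ph_i^\pm(z) = \sum_{k \geq 0} \frac {\ph^\pm_{i,k}}{z^{\pm k}}.
$$
Adjoining the Cartan elements $\ph^+_{i,k}, \kappa^+_{\ba}$ to $\CS^+$ and $\ph^-_{i,k}, \kappa^-_{\ba}$ to $\CS^-$ gives topological Hopf algebras $\CS^{\geq}$ and $\CS^{\leq}$, with counit $\varepsilon$ and antipode $S$.\footnote{The elements $\kappa^\pm_{\ba}$ are indexed by the Cartan subalgebra of $\fg$. They act by scalars on weight spaces and play no role in our arguments.} The Cartan currents are group-like, and the Drinfeld coproduct of $E \in \CS_{\bn}$ and $F \in \CS_{-\bn}$ is
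\begin{align}
\Delta(E) &= \sum_{\bzero \leq \bm \leq \bn} \frac {\left( \prod_{j, \, b > m_j} \ph_j^+(z_{jb}) \otimes 1 \right) E(z_{\leq \bm} \otimes z_{>\bm})}{\prod_{i, \, a \leq m_i} \prod_{j, \, b > m_j} \zeta_{ji}(z_{jb}/z_{ia})}, \label{eqn:coproduct plus} \\
\Delta(F) &= \sum_{\bzero \leq \bm \leq \bn} \frac {F(z_{\leq \bm} \otimes z_{>\bm}) \left( 1 \otimes \prod_{i, \, a \leq m_i} \ph_i^-(z_{ia}) \right)}{\prod_{i, \, a \leq m_i} \prod_{j, \, b > m_j} \zeta_{ij}(z_{ia}/z_{jb})}. \label{eqn:coproduct minus}
\end{align}
Each summand is expanded with the variables $z_{\leq \bm} = \{z_{ia}\}_{a \leq m_i}$ much smaller than the variables $z_{>\bm} = \{z_{jb}\}_{b > m_j}$. Powers of the former belong to the left tensor factor, and powers of the latter to the right one. The Hopf pairing $\langle \cdot, \cdot \rangle : \CS^{\geq} \otimes \CS^{\leq} \rightarrow \BC$ is the one of \cite[Subsection 2.6]{HN}, for which
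$$
\langle e_{i,k}, f_{j,l} \rangle = \frac {\delta_{ij} \delta_{k+l,0}}{q_i^{-1}-q_i}, \qquad \langle \ph_i^+(x), \ph_j^-(y) \rangle = \frac {xq^{d_{ij}}-y}{x-yq^{d_{ij}}}.
$$
These structures are graded by $\zz \times \BZ$ (the horizontal and vertical degrees), with
$$
\deg e_{i,k} = (\bs^i,k), \qquad \deg f_{i,k} = (-\bs^i,k), \qquad \deg \ph^\pm_{i,k} = (\bzero,\pm k).
$$
Thus the vertical degree of a shuffle element is its degree as a homogeneous function. We will need the following two facts.

\medskip

\begin{enumerate}[label=(H\arabic*),leftmargin=*]

\item We have $\langle a,1 \rangle = \varepsilon(a)$, and $\langle a,b \rangle = 0$ for homogeneous $a,b$ with $\deg a + \deg b \neq 0$.

\medskip

\item For $X \in \CS_{\pm \bn}$, the left tensor factors in the $\bm$-th summand of $\Delta(X)$ have horizontal degree $\pm \bm$ and vertical degree at least $\nu_{\bm}(X)$.

\end{enumerate}

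\medskip

\noindent The first holds for any graded Hopf pairing. For the second, note that the expansion of $X$ starts in degree $\nu_{\bm}(X)$ in the small variables, and that of each $1/\zeta$ starts in degree $0$. The Cartan currents contribute to the left factor either $\ph^+_{j,k}$ or $z_{ia}^k$, with $k \geq 0$.

\medskip

\subsection{The space $L^{\neq 0}(\bpsi)$}

Fix a rational $\ell$-weight $\bpsi$, with $\br$ and $\mu$ as in Section \ref{sec:intro}. For $E \in \CS_{\bn}$ and $F \in \CS_{-\bn}$, we write
$$
\langle E,F \rangle_{\bpsi} = \left \langle E \prod_{i \in I} \prod_{a=1}^{n_i} \psi_i(z_{ia}), S(F) \right \rangle,
$$
where every $\psi_i$ is expanded at $\infty$.

\medskip

\begin{definition}
\label{def:j}

(\cite{NChar}, \cite[Subsections 2.9-2.10]{HN}) An element $F \in \CS_{-\bn}$ belongs to $\bar{J}^{\neq 0}(\bpsi)_{\bn}$ if, for all large enough $N$,
\begin{equation}
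\label{eqn:j}
\langle E,F \rangle_{\bpsi} = 0 \quad \text{for all } E \in \CS_{\geq N|\bn}.
\end{equation}
Set $\bar{J}^{\neq 0}(\bpsi) = \bigoplus_{\bn} \bar{J}^{\neq 0}(\bpsi)_{\bn}$, and define $L^{\neq 0}(\bpsi) = \bigoplus_{\bn} L^{\neq 0}(\bpsi)_{\bn}$ by \eqref{eqn:l intro}.

\end{definition}

\medskip

\subsection{Gradings and $q$-characters}
\label{sub:gradings}

The degree $\bn$ parts of $L^{\neq 0}(\bpsi)$ and $L^{\sh}(\bpsi)$ are quotients of $\CS_{<\bzero|-\bn}$ and $\CS_{-\bn}$, on which color-symmetric polynomials $\rho$ act by multiplication. In both cases, the component of degree $\bx \in (\BC^*)^{\bn}$ is the subspace of the quotient on which all the operators $\rho - \rho(\bx)$ are nilpotent. We will check in Subsection \ref{sub:gradings revisited} that this does define a grading.

\medskip

The $q$-character (\cite{FR}) records the dimensions of the joint generalized eigenspaces of the $\ph^+_{j,k}$ on the weight spaces. On $L^{\neq 0}(\bpsi)_{\bn}$, the current $\ph_j^+(z)$ acts as multiplication by the expansion at $z = \infty$ of
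\begin{equation}
\label{eqn:cartan action}
\psi_j(z) \prod_{i \in I} \prod_{a=1}^{n_i} \frac {z-z_{ia}q^{d_{ij}}}{zq^{d_{ij}}-z_{ia}}.
\end{equation}

\medskip

\begin{remark}
\label{rem:residues}

Let us match this wording with that of \cite[Subsections 2.11 and 3.4]{HN}. There, the grading by $\bx$ on either side is presented as an identification, induced by the natural projections, with $\bigoplus_{\bx} \CS_{-\bn}/J_{\bx}$. The subspace $J_{\bx}$ is the same on both sides. It consists of the $F$ such that
$$
\Res_{z_n = x_n} \dots \Res_{z_1 = x_1} \frac {G(z_1,\dots,z_n) F(z_1,\dots,z_n) \prod_a \psi_{i_a}(z_a)}{\prod_{a<b} \zeta_{i_bi_a}(z_b/z_a)} = 0
$$
for all Laurent polynomials $G$ and all orderings $(i_1,x_1),\dots,(i_n,x_n)$ of the colored entries of $\bx$. Clearly $J_{\bx}$ is a $\CP_{\bn}$-submodule. The residue depends only on a jet of bounded order of the numerator of $GF$, so a power of the maximal ideal of $\bx$ kills $\CS_{-\bn}/J_{\bx}$. By the uniqueness of generalized eigenspaces, the gradings of \cite{HN} are the ones described above.

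\end{remark}

\bigskip

\section{The shifted category $\CO^{\sh}$}
\label{sec:shifted}

After recalling the definition of $L^{\sh}(\bpsi)$, we prove Theorems \ref{thm:technical} and \ref{thm:main}.

\medskip

\subsection{The shifted algebra and its simple modules}

Let $\sigma_{-\br}$ be the automorphism of $\CS^{\geq}$ which fixes the Cartan elements and sends $e_{i,k}$ to $e_{i,k-r_i}$.

\medskip

\begin{definition}

(\cite[Definition 3.1]{HN}, following \cite{FT}) The algebra $\UUsh$ is $\CS^{\geq} \otimes \CS^{\leq}$, with the two factors glued by the rule
\begin{equation}
\label{eqn:double}
ab = \big \langle \sigma_{-\br}(a_1), b_1 \big \rangle \, b_2 a_2 \, \big \langle a_3, S(b_3) \big \rangle
\end{equation}
for $a \in \CS^{\geq}$ and $b \in \CS^{\leq}$. The subscripts are Sweedler notation for $(\mathrm{Id} \otimes \Delta) \circ \Delta$.

\end{definition}

\medskip

In particular, the following relations hold in $\UUsh$:
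\begin{align}
\ph_i^\pm(z) f_j(y) &= f_j(y) \ph_i^\pm(z) \, \frac {z-yq^{d_{ij}}}{zq^{d_{ij}}-y}, \label{eqn:rel f} \\
e_j(y) \ph_i^\pm(z) &= \ph_i^\pm(z) e_j(y) \, \frac {z-yq^{d_{ij}}}{zq^{d_{ij}}-y}, \label{eqn:rel e} \\
[e_{i,k}, f_{j,l}] &= \delta_{ij} \theta_{i,k+l}, \label{eqn:rel ef}
\end{align}
where the fractions are expanded in powers of $z^{\mp 1}$, and
$$
\theta_i(z) = \sum_{k \in \BZ} \frac {\theta_{i,k}}{z^k} = \frac {\ph_i^+(z) - z^{-r_i} \ph_i^-(z)}{q_i - q_i^{-1}}.
$$

\begin{definition}

(\cite{HShifted, HN}) $L^{\sh}(\bpsi)$ is the simple graded $\UUsh$-module generated by a weight vector $\vac$ such that
$$
e_i(z) \vac = 0, \qquad \ph_i^+(z) \vac = \psi_i(z) \vac, \qquad \ph_i^-(z) \vac = z^{r_i} \psi_i(z) \vac
$$
for all $i \in I$, the two rational functions being expanded at $\infty$ and at $0$ respectively.

\end{definition}

\medskip

From now on we write $L = L^{\sh}(\bpsi)$. Every element of $\UUsh$ is a linear combination of products in which the $f$'s come first, then the Cartan elements, and then the $e$'s. Hence $L = \bigoplus_{\bn \in \nn} L_{\bn}$ with $L_{\bn} = \CS_{-\bn} \vac$. Moreover,
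\begin{equation}
\label{eqn:no singular}
\text{if } \bn \neq \bzero \text{ and } v \in L_{\bn} \text{ is killed by all the } e_{i,k}, \text{ then } v = 0,
\end{equation}
because the submodule generated by such a $v$ does not contain $\vac$.

\medskip

\subsection{Large modes}

We first show that $\langle \cdot,\cdot \rangle_{\bpsi}$ computes the action on $L$ of elements of large slope.

\medskip

\begin{lemma}
\label{lem:large}

Let $F \in \CS_{-\bn}$, and let $N$ be so large that
\begin{equation}
\label{eqn:bound}
N |\bm| - \br \cdot \bm + \nu_{\bm}(F) > 0 \quad \text{for all } \bzero < \bm \leq \bn.
\end{equation}
Then $EF \vac = \langle E,F \rangle_{\bpsi} \vac$ for every $E \in \CS_{\geq N|\bn}$.

\end{lemma}

\begin{proof} Take $a = E$ and $b = F$ in \eqref{eqn:double}. By (H1), the factor $\langle \sigma_{-\br}(E_1), F_1 \rangle$ vanishes unless $E_1$ and $F_1$ come from summands of \eqref{eqn:coproduct plus} and \eqref{eqn:coproduct minus} with the same $\bm$. If $\bm \neq \bzero$, then by (H2) the vertical degrees of $\sigma_{-\br}(E_1)$ and $F_1$ add up to at least the left-hand side of \eqref{eqn:bound}, and the factor vanishes again. So only the summand $1 \otimes F$ of $\Delta(F)$ contributes, and for it the factor equals $\varepsilon(E_1)$. The counit axiom now reduces \eqref{eqn:double} to
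$$
EF = F' E' \, \big \langle E'', S(F'') \big \rangle, \qquad \text{where } \Delta(E) = E' \otimes E'', \quad \Delta(F) = F' \otimes F''.
$$
Apply this to $\vac$. Any $E'$ of non-zero horizontal degree kills $\vac$, so only the $\bm = \bzero$ summand of \eqref{eqn:coproduct plus} remains. In it, each $\ph_i^+(z_{ia})$ acts on $\vac$ by $\psi_i(z_{ia})$, whence
$$
EF \vac = F' \vac \left \langle E \prod_{i,a} \psi_i(z_{ia}), S(F'') \right \rangle.
$$
By (H1), only $F''$ of horizontal degree $-\bn$ contribute, i.e. only $F' \otimes F'' = 1 \otimes F$.
\end{proof}

\medskip

\subsection{Linear recurrences}

Call a series $v(z) = \sum_{k \in \BZ} v_k z^{-k}$ with coefficients in $L$ \textbf{recurrent} if $g(z) v(z) = 0$ for some non-zero $g \in \BC[z]$. Finitely many recurrent series admit a common $g$. Recurrence is preserved by sums, by multiplication with powers of $z$, and by applying a linear operator to the coefficients.

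\medskip

After dividing by a power of $z$, we have $g = g_0 + \dots + g_t z^t$ with $g_0g_t \neq 0$, and the condition reads $g_0v_k + \dots + g_tv_{k+t} = 0$ for all $k \in \BZ$. This equation can be solved for $v_k$ as well as for $v_{k+t}$. Therefore, for every $N \in \BZ$,
\begin{equation}
\label{eqn:span}
\mathrm{span} \{v_k\}_{k \in \BZ} = \mathrm{span} \{v_N, \dots, v_{N+t-1}\}.
\end{equation}

\medskip

\begin{lemma}
\label{lem:recurrent}

The series $e_i(z) v$, $\theta_i(z) v$ and $f_i(z) v$ are recurrent for all $v \in L$, $i \in I$.

\end{lemma}

\medskip

We postpone the proof for a moment, and deduce Theorem \ref{thm:technical}.

\begin{proof}[Proof of Theorem \ref{thm:technical}] For $\bn \neq \bzero$, the space $L_{\bn}$ is spanned by the coefficients of the series $f_i(z) w$ with $i \in I$ and $w \in L_{\bn - \bs^i}$. By \eqref{eqn:span} and induction on $|\bn|$, it is spanned by finitely many vectors $f_{i_1,k_1} \dots f_{i_n,k_n} \vac$ with all $k_a \geq 1$. So \eqref{eqn:large words} gives
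\begin{equation}
\label{eqn:finite}
\pi(\CS_{<\bzero|-\bn}) = L_{\bn} \qquad \text{and} \qquad \dim L_{\bn} < \infty.
\end{equation}

Now let $F \in \CS_{-\bn}$, and take any $N$ that satisfies \eqref{eqn:bound}. If $F \vac = 0$, then \eqref{eqn:j} holds by Lemma \ref{lem:large}. Suppose instead that $F \vac \neq 0$. For every non-zero $v \in L_{\bm}$ with $\bm \neq \bzero$, some series $e_i(z) v$ is non-zero by \eqref{eqn:no singular}, and so $e_{i,k} v \neq 0$ for some $k \geq N$ by \eqref{eqn:span}. Using this $n = |\bn|$ times, we find
$$
E = e_{i_1,k_1} \dots e_{i_n,k_n} \in \CS_{\bn} \quad \text{with all } k_a \geq N \quad \text{and} \quad EF\vac \neq 0.
$$
Then $E \in \CS_{\geq N|\bn}$ by \eqref{eqn:large words}, and $\langle E,F \rangle_{\bpsi} \neq 0$ by Lemma \ref{lem:large}. Thus \eqref{eqn:j} is equivalent to $F\vac = 0$ for every large $N$, which means that $\Ker \pi = \bar{J}^{\neq 0}(\bpsi)$.
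\end{proof}

\begin{remark}

If $F \in \CS^-_{<\bzero}$, then \eqref{eqn:bound} holds whenever $N \geq \max_i r_i$. So in the definition of $L^{\neq 0}(\bpsi)$ one may use any single such $N$, independently of $F$ and $\bn$.

\end{remark}

\begin{proof}[Proof of Lemma \ref{lem:recurrent}] We may assume that $v \in L_{\bn}$, and we prove the three claims together by induction on $|\bn|$.

\medskip

\emph{The series $e_i(z)v$ and $\theta_i(z)v$.} For $v = \vac$ the first is zero. The second is a multiple of \eqref{eqn:difference}, so it is killed by the denominator of $\psi_i(z)$. For $\bn \neq \bzero$, we may assume by linearity that $v = f_{j,l} w$ with $w \in L_{\bn - \bs^j}$. Relation \eqref{eqn:rel ef} gives
$$
e_i(z) v = f_{j,l} \, e_i(z) w + \delta_{ij} z^l \theta_i(z) w,
$$
which is recurrent by the induction hypothesis. The hypothesis also provides $g \neq 0$ such that $g(z) \theta_i(z) w = 0$ and $g(y) f_j(y) w = 0$. Consider
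$$
T(z,y) = g(z) \theta_i(z) f_j(y) w,
$$
which is killed by $g(y)$. Once its denominator is cleared, relation \eqref{eqn:rel f} is the same for $\ph_i^+$ and $\ph_i^-$, so it holds for $\theta_i$ too. Hence
$$
(zq^{d_{ij}} - y) \, T(z,y) = (z-yq^{d_{ij}}) f_j(y) \, g(z) \theta_i(z) w = 0.
$$
As $zq^{d_{ij}}-y$ divides $g(zq^{d_{ij}}) - g(y)$, we get $g(zq^{d_{ij}}) T(z,y) = 0$. The coefficient of $y^{-l}$ in this identity is $g(zq^{d_{ij}}) g(z) \theta_i(z) v = 0$.

\medskip

\emph{The series $f_i(z)v$.} By the previous step and \eqref{eqn:span}, the vectors $\{e_{j,k} v\}_{j \in I, k \in \BZ}$ span a finite-dimensional subspace of $\bigoplus_j L_{\bn - \bs^j}$ (which is zero if $\bn = \bzero$). Apply the induction hypothesis to a basis of this subspace. We obtain one polynomial $g \neq 0$ which kills all the series $f_i(z) e_{j,k} v$, and by the previous step we may arrange that it also kills $\theta_i(z) v$. Then for all $j$ and $k$,
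$$
e_{j,k} \, g(z) f_i(z) v = g(z) f_i(z) e_{j,k} v + \delta_{ij} z^k g(z) \theta_i(z) v = 0.
$$
The coefficients of $g(z) f_i(z) v$ lie in $L_{\bn + \bs^i}$, so they vanish by \eqref{eqn:no singular}.
\end{proof}

\medskip

\subsection{Gradings revisited}
\label{sub:gradings revisited}

The following Lemma serves only to show that the gradings by $\bx$ are well-defined.

\medskip

\begin{lemma}
\label{lem:submodule}

$\Ker \pi \cap \CS_{-\bn}$ is a $\CP_{\bn}$-submodule of $\CS_{-\bn}$.

\end{lemma}

\begin{proof} Let $\CU$ be the algebra with generators $e_{j,k}, f_{j,k}, \ph^\pm_{j,k}$ and only the relations \eqref{eqn:rel f}-\eqref{eqn:rel ef}. It acts on $L$. For fixed $i \in I$ and $u \in \BZ$, the formulas
$$
D(f_{j,k}) = \delta_{ij} f_{j,k+u}, \qquad D(e_{j,k}) = - \delta_{ij} e_{j,k+u}, \qquad D(\ph^\pm_{j,k}) = 0
$$
define a derivation of $\CU$. Indeed, $D$ multiplies \eqref{eqn:rel f} and \eqref{eqn:rel e} by $\pm \delta_{ij} y^u$, and it respects \eqref{eqn:rel ef} because the right-hand side depends on $k,l$ only through $k+l$.

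\medskip

For $X \in \CU$, let $\lambda(X)$ be the component of $X\vac$ in $L_{\bzero}$. The algebra $\CU$ is spanned by ordered products $(f\text{'s})(\ph\text{'s})(e\text{'s})$. The derivation $D$ sends such a product to a linear combination of ordered products which contain an $e$ or an $f$, and $\lambda$ vanishes on these. So $\lambda \circ D = 0$. If $X \vac = 0$, it follows that
$$
\lambda(Y D(X)) = \lambda(D(YX)) - \lambda(D(Y)X) = 0 \quad \text{for all } Y \in \CU.
$$
Let $X$ be a linear combination of words in the $f$'s, of horizontal degree $-\bn$, which represents $F \in \Ker \pi \cap \CS_{-\bn}$. Then $D(X)$ represents $\rho_{i,u} F$ by \eqref{eqn:power sum}. We have just seen that no word in the $e$'s takes $(\rho_{i,u}F) \vac$ to a non-zero multiple of $\vac$. By repeated use of \eqref{eqn:no singular}, this vector is zero. Since the $\rho_{i,u}$ generate $\CP_{\bn}$, we are done.
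\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}] By Theorem \ref{thm:technical}, the inclusion $\CS^-_{<\bzero} \subset \CS^-$ and the map $\pi$ induce isomorphisms
\begin{equation}
\label{eqn:iso}
L^{\neq 0}(\bpsi)_{\bn} \xrightarrow{\ \sim \ } \CS_{-\bn} \Big/ \bar{J}^{\neq 0}(\bpsi)_{\bn} \xrightarrow{\ \sim \ } L^{\sh}(\bpsi)_{\bn}
\end{equation}
for all $\bn \in \nn$. By \eqref{eqn:finite} and Lemma \ref{lem:submodule}, the middle space is a finite-dimensional $\CP_{\bn}$-module. It is therefore a direct sum of generalized eigenspaces indexed by $\bx \in (\BC^*)^{\bn}$. Color-symmetric polynomials separate the points of $(\BC^*)^{\bn}$, so they alone give the same decomposition. They preserve $\CS_{<\bzero|-\bn}$ and $\bar{J}^{\neq 0}(\bpsi)_{\bn}$, hence act on all three spaces, and both maps commute with them. This shows that the gradings by $\bx$ exist and that \eqref{eqn:iso} preserves them.

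\medskip

By \eqref{eqn:rel f} and \eqref{eqn:words}, the current $\ph_j^+(z)$ acts on $F \vac \in L^{\sh}(\bpsi)_{\bn}$ by multiplying $F$ with \eqref{eqn:cartan action}. So \eqref{eqn:iso} also intertwines the operators $\ph^+_{j,k}$, and the two $q$-characters agree.
\end{proof}

\begin{remark}

Since $\pi$ is $\CS^-$-linear, the maps \eqref{eqn:iso} also identify $\CS^-/\bar{J}^{\neq 0}(\bpsi)$ with $L^{\sh}(\bpsi)$ as $U_q^-(L\fg)$-modules. This is the complement to Theorem \ref{thm:main} noted in \cite[Subsection 1.2]{HN}.

\end{remark}

\bigskip

\end{document}
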